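\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Stable polynomials on the symmetrized bidisc]
{Stable polynomials on the symmetrized bidisc and Kummert's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polynomial $g$ with $g(0,0)=1$ has no zeros in the
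symmetrized bidisc $\mathbb G$ if and only if
\[
g(s,p)=\det\Big(I-\frac s2(A+B)+pAB\Big)
\]
for two contractive matrices $A,B$ of the same order. Kummert's
theorem for the bidisc suggests that this order can be taken to be
the degree $n$ of $g$, and Baran and Woerdeman asked whether this is
so. We show that the answer is negative, and that for every $n\geq 2$
the least order is unbounded on the polynomials of degree $n$. For an
explicit family of real quadratics $g_r$, $0\leq r<1$, it is at least
$1/(49(1-r^2))$. In particular, a previously stated bound $2n$ does
not hold. We also show that order $n$ is attained whenever every
component of the zero set of $g$ meets the distinguished boundary of
$\mathbb G$ in an infinite set.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent Let $\D$ be the open unit disc and $\T$ the unit circle.
The symmetrized bidisc is the domain
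\[
\G=\{(z+w,zw)\,:\,z,w\in\D\}\subseteq\C^2 .
\]
Its closure is denoted by $\Gamma$, and its distinguished boundary is
the image of $\T^2$. Much of the operator theory of the bidisc has a
counterpart on $\G$. This includes commutant lifting \cite{AY99},
realization formulae \cite{AY17,BS}, finite-dimensional realizations
of rational inner functions \cite{DKS} and determinantal equations
for distinguished varieties \cite{PS}.

We call a polynomial $P(z,w)$ \textit{stable} if $P(0,0)=1$ and $P$
has no zeros in $\D^2$. Zeros on the boundary are allowed. The
following description of these polynomials goes back to Kummert
\cite{Kum}. We quote it from Theorem 2.1 of \cite{GKVW}.

\begin{thm}\label{thm:kummert}
If $P$ is a stable polynomial of bidegree $(n_1,n_2)$, then there is
a contraction $K$ of order $n_1+n_2$ such that
\[
P(z,w)=\det\big(I-K(zI_{n_1}\oplus wI_{n_2})\big).
\]
\end{thm}

Thus stability always has a determinantal certificate, and the
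certificate is as small as the degree permits. A symmetric polynomial
can be written as $P(z,w)=g(s,p)$ with $s=z+w$ and $p=zw$. Its degree
in each variable equals the total degree of $g$, and we call this
number the \textit{degree} of $P$. Clearly $P$ has no zeros in $\D^2$
exactly when $g$ has none in $\G$.

\begin{defn}
A \textit{symmetric representation of size} $N$ of $P(z,w)=g(s,p)$ is
a pair of contractions $A,B$ of order $N$ such that
\begin{equation}\label{eq:rep}
g(s,p)=\det\Big(I-\frac s2(A+B)+pAB\Big).
\end{equation}
We write $\nu(P)$ for the least such $N$, with $\nu(P)=\infty$ if
there is none.
\end{defn}

With $A=A_1+A_2$ and $B=A_1-A_2$, identity (\ref{eq:rep}) says that
\[
P(z,w)=\det\left(I-\begin{pmatrix}A_1&A_2\\A_2&A_1\end{pmatrix}
\begin{pmatrix}zI&0\\0&wI\end{pmatrix}\right).
\]
So a symmetric representation is a representation of Kummert's type
that respects the interchange of the variables. A polynomial of degree
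$n$ that has one is stable and satisfies $\nu(P)\geq n$. Baran and
Woerdeman studied these representations in \cite{BW}. After Theorem
2.2 there, they pose the question whether $\nu(P)=n$ for every
symmetric stable $P$ of degree $n$.\\

Our purpose is to decide how much of Theorem \ref{thm:kummert} remains
true on $\G$. The first main result, Theorem \ref{thm:lower}, answers
the question of Baran and Woerdeman. The polynomial
\[
P_0(z,w)=1-\tfrac12zw(z+w)
\]
has degree $2$ and has no symmetric representation of size $2$. Moving
it by automorphisms of the disc gives symmetric stable polynomials
$P_r$ of degree $2$, with real coefficients, for which
\[
\nu(P_r)\geq\frac1{49(1-r^2)},\qquad 0\leq r<1.
\]
Consequently no function of the degree bounds $\nu$, even for
polynomials without zeros on the closed bidisc (Corollary
\ref{cor:unbounded}).

The second main result, Theorem \ref{thm:exist}, says that $\nu(P)$ is
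nevertheless finite for every symmetric stable $P$. It is immediate
from Theorem \ref{thm:kummert} that $\nu(P^2)=2n$. The difficulty is
to represent $P$ itself, with no additional factor, when $P$ has zeros
on the torus. Following \cite{AMS}, we separate the irreducible
polynomials into two classes.

\begin{defn}
An irreducible polynomial is called \textit{toral} if it has
infinitely many zeros on $\T^2$, and \textit{atoral} otherwise.
\end{defn}

For a toral symmetric stable polynomial we show in Theorem
\ref{thm:toral} that $\nu(P)=n$. The proof uses the Cauchy kernel of a
line bundle on the curve, as in Vinnikov \cite{Vin} and Ball and
Vinnikov \cite{BV}. It ends with the isometry argument by which Agler
and McCarthy \cite{AM} described distinguished varieties. What has to
be added is a choice of the line bundle that is invariant under the
symmetry.

For an atoral polynomial we build an explicit contractive matrix
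polynomial adapted to the branches of the curve at the torus. The shape
of these branches is known from the work of Bickel, Knese, Pascoe and
Sola \cite{BKPS}. We then correct this matrix so that its determinant
becomes exactly a constant multiple of $P$. Two classical tools are
used in the correction, namely the presentation of a module on a curve
by a square matrix (see \cite{Bea}) and factorization into elementary
matrices over a Banach algebra (see \cite{Mil}).\\

Section 2 contains the facts that we need about symmetric pencils and
transfer functions. Section 3 gives the lower bound and section 4
treats toral polynomials. The model for an atoral polynomial is built
in section 5, and the existence theorem is proved in section 6.\\

\noindent\textbf{Note.} Theorem 2.2 of \cite{BW} states that
$\nu(P)\leq 2n$ for all symmetric stable $P$; a representation theorem
for real coefficients is stated in \cite[Theorem A.9]{BPWW}. The proof
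in \cite{BW} writes $g$ as a polynomial in $a=s/2$ and $b=s^2/4-p$ and
applies Theorem \ref{thm:kummert} in these variables. However, $(a,b)$
maps $\G$ onto a proper subset of $\D^2$, and the new polynomial need
not be stable. For instance, $1-p=1-a^2+b$ vanishes at
$(a,b)=(1/\sqrt2,-1/2)$. That argument therefore covers only the
polynomials that remain stable after the substitution. Theorem
\ref{thm:lower} shows that the bound $2n$ is false in general, while
Theorem \ref{thm:exist} proves the existence assertion.

\section{Symmetric pencils and preliminary results about transfer functions}

\subsection{Symmetric pencils}
Throughout, $\sigma(z,w)=(w,z)$, and $Z=Z(z,w)$ denotes a diagonal
matrix each of whose diagonal entries is $z$ or $w$. We put
\[
x=\frac{z+w}2,\qquad y=\frac{z-w}2,\qquad\text{so that }\ s=2x,\quad
p=x^2-y^2.
\]

\begin{lem}\label{lem:pencil}
A polynomial $P$ has a symmetric representation of size $N$ if and
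only if $P=\det(I-KZ)$, where $K$ is a contraction of order $2N$ and
there is a self-adjoint unitary $\Sigma$ with
\[
\Sigma K=K\Sigma\quad\text{and}\quad\Sigma Z(z,w)\Sigma=Z(w,z).
\]
\end{lem}

\begin{proof}
Such a $\Sigma$ interchanges the subspaces on which $Z$ acts as $z$
and as $w$. Let $e_1,\dots,e_N$ be an orthonormal basis of the first
one. In the basis formed by the vectors $(e_j+\Sigma e_j)/\sqrt2$ and
$(e_j-\Sigma e_j)/\sqrt2$ we have
\[
\Sigma=I\oplus(-I),\qquad K=A\oplus B,\qquad
Z=\begin{pmatrix}xI&yI\\yI&xI\end{pmatrix}
\]
for two contractions $A,B$. Hence
\begin{equation}\label{eq:xy}
\det(I-KZ)=\det\begin{pmatrix}I-xA&-yA\\-yB&I-xB\end{pmatrix}
=\det\big((I-xA)(I-xB)-y^2AB\big),
\end{equation}
since the two lower blocks commute. This is the right side of
(\ref{eq:rep}). The steps can be reversed.
\end{proof}

Taking direct sums gives $\nu(P_1P_2)\leq\nu(P_1)+\nu(P_2)$. Adding
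zero blocks turns a representation into one of any larger size.

\begin{lem}\label{lem:pair}
If $P$ is stable of bidegree $(n_1,n_2)$, then
$\nu(P\cdot(P\circ\sigma))=n_1+n_2$. If $P$ is symmetric and stable of
degree $1$, then $\nu(P)=1$.
\end{lem}

\begin{proof}
Write $P=\det(I-KZ)$ by Theorem \ref{thm:kummert}. Apply Lemma
\ref{lem:pencil} to $K\oplus K$ and $Z(z,w)\oplus Z(w,z)$, with
$\Sigma$ interchanging the two summands. For the second assertion,
write $P(z,z)=(1-az)(1-bz)$ with $|a|,|b|\leq1$. Then
$P=1-(a+b)s/2+abp$.
\end{proof}

\subsection{Transfer functions with trivial denominator}
For a matrix polynomial $F=\sum F_{ij}z^iw^j$ let
$\|F\|_1=\sum\|F_{ij}\|$. This norm is submultiplicative, and we use
it for power series as well. Let $\cC$ be the class of matrix
polynomials, not necessarily square, of the form
\begin{equation}\label{eq:transfer}
F=U_{22}+U_{21}Z(I-U_{11}Z)^{-1}U_{12},
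\end{equation}
where $U=(U_{ij})$ is a contractive block matrix and
$\det(I-U_{11}Z)\equiv1$. Like every transfer function of a
contraction, a member of $\cC$ has norm at most $1$ on
$\overline{\D}{}^2$.

\begin{lem}\label{lem:class}
The class $\cC$ is closed under direct sums, products and convex
combinations. It contains every matrix polynomial $F$ with
$\|F\|_1\leq1$, and every matrix polynomial in one of the two variables
that has norm at most $1$ on $\T$.
\end{lem}

\begin{proof}
Direct sums are clear. A product is realized by the cascade of the two
contractions. Its state matrix is block triangular, with the two given
state matrices on the diagonal, so the determinant condition persists.
Constant contractions, $zI$ and $wI$ belong to $\cC$. A convex
combination $\sum t_jF_j$ is the product of the row $(\sqrt{t_j}\,I)$,
the direct sum of the $F_j$ and the column $(\sqrt{t_j}\,I)$. If
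$\|F\|_1\leq1$, then $F$ is a convex combination of monomials with
contractive coefficients. Finally, a rational matrix function of one
variable that is contractive on $\D$ has a minimal realization that is
contractive; this is the bounded real lemma (see \cite{Arov}). In a
minimal realization of a polynomial, $U_{11}$ is nilpotent.
\end{proof}

Given a self-adjoint unitary matrix $J$ and a square matrix function
$F$ of the same order, we put
\[
F^\sharp(z,w)=JF(w,z)J,
\]
and we call $F$ \textit{equivariant} if $F^\sharp=F$. The averaging in
the next proof is that of \cite[Theorem 2.1]{BW}, where $J=I$.

\begin{lem}\label{lem:close}
Let $F\in\cC$ be equivariant and suppose that $\det(I-F)=cP$, where
$c\neq0$ and $P(0,0)=1$. Then $P$ has a symmetric representation.
\end{lem}

\begin{proof}
Write $F$ as in (\ref{eq:transfer}). Then $U_{22}=F(0,0)$ commutes
with $J$, and $I-U_{22}$ is invertible. Put
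$\widehat Z=Z(z,w)\oplus Z(w,z)$ and
\begin{gather*}
W_{11}=U_{11}\oplus U_{11},\qquad
W_{12}=\frac1{\sqrt2}\begin{pmatrix}U_{12}\\U_{12}J\end{pmatrix},\\
W_{21}=\frac1{\sqrt2}\begin{pmatrix}U_{21}&JU_{21}\end{pmatrix},\qquad
W_{22}=U_{22}.
\end{gather*}
The matrix $W$ is the compression of $U\oplus U$ by the isometry
\[
(h,h',k)\mapsto\big((h,k/\sqrt2),(h',Jk/\sqrt2)\big),
\]
so it is a contraction. Its transfer function is $(F+F^\sharp)/2=F$,
and $\det(I-W_{11}\widehat Z)\equiv1$. Let
\[
K=W_{11}+W_{12}(I-W_{22})^{-1}W_{21}.
\]
If $k=(I-W_{22})^{-1}W_{21}h$, then $W(h,k)=(Kh,k)$. Hence $K$ is a
contraction. Computing the determinant of
\[
\begin{pmatrix}I-W_{11}\widehat Z&-W_{12}\\
-W_{21}\widehat Z&I-W_{22}\end{pmatrix}
\]
by its two Schur complements gives
$\det(I-F)=\det(I-W_{22})\det(I-K\widehat Z)$. Therefore
$P=\det(I-K\widehat Z)$. Let $\Sigma$ interchange the two copies of
the state space. Then $\Sigma$ commutes with $W_{11}$,
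$\Sigma W_{12}=W_{12}J$ and $W_{21}\Sigma=JW_{21}$. So $\Sigma$
commutes with $K$, and Lemma \ref{lem:pencil} applies.
\end{proof}

\section{A lower bound for the size of a representation}

\noindent Recall that $P_0=1-sp/2$. It is stable because
$|zw(z+w)|<2$ on $\D^2$. For $0\leq r<1$ let
\[
P_r(z,w)=\frac{(1+rz)^2(1+rw)^2}{1-r^3}\,
P_0\Big(\frac{z+r}{1+rz},\frac{w+r}{1+rw}\Big).
\]
This polynomial is symmetric and stable, and it equals
\[
g_r(s,p)=\frac{2(1+rs+r^2p)^2-(r^2+rs+p)\big(2r+(1+r^2)s+2rp\big)}
{2(1-r^3)}.
\]

\begin{lem}\label{lem:residue}
Suppose that $P_r$ has a symmetric representation of size $N\geq2$.
Then there are contractions $A,B$ of order $N$ with the following
properties.
\begin{enumerate}
\item The list of eigenvalues of $A\oplus B$ consists of the three
cube roots of unity, the number $0$, and $2N-4$ copies of $r$.
\item If $\lambda^3=1$ and $e$ is a unit vector with $Ae=\lambda e$,
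then
\[
\langle(I-\bar\lambda B)^{-1}e,e\rangle=\frac23.
\]
The same holds with $A$ and $B$ interchanged.
\end{enumerate}
\end{lem}

\begin{proof}
Write $P_r=\det(I-KZ)$ as in Lemma \ref{lem:pencil}. The matrix
$K'=(I+rK)^{-1}(K+rI)$ is a contraction commuting with $\Sigma$, and
\[
\big(I-K(Z-rI)(I-rZ)^{-1}\big)(I-rZ)=(I+rK)(I-K'Z).
\]
Taking determinants and normalizing at the origin, we obtain
\[
\det(I-K'Z)=P_0(z,w)\,(1-rz)^{N-2}(1-rw)^{N-2}.
\]
Let $A,B$ correspond to $K'$. By (\ref{eq:xy}),
\begin{equation}\label{eq:moved}
\det\big((I-xA)(I-xB)-y^2AB\big)
=(1-x^3+xy^2)\big((1-rx)^2-r^2y^2\big)^{N-2}.
\end{equation}
Setting $y=0$ proves (1). The logarithmic derivative of
(\ref{eq:moved}) with respect to $y^2$ at $y=0$ gives
\begin{equation}\label{eq:trace}
\tr\big[(I-xA)^{-1}AB(I-xB)^{-1}\big]
=-\frac{x}{1-x^3}+\frac{(N-2)r^2}{(1-rx)^2}.
\end{equation}
Let $\lambda$ and $e$ be as in (2). By (1), $\lambda$ is a simple
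eigenvalue of $A$ and is not an eigenvalue of $B$. Since $A$ is a
contraction and $|\lambda|=1$, the line $\C e$ reduces $A$. Multiply
(\ref{eq:trace}) by $1-\lambda x$ and let $x\to\bar\lambda$. We get
\[
\lambda\,\langle B(I-\bar\lambda B)^{-1}e,e\rangle=-\bar\lambda/3 .
\]
As $\lambda^3=1$, this says that
$\langle\bar\lambda B(I-\bar\lambda B)^{-1}e,e\rangle=-1/3$, which is
the asserted identity. Formula (\ref{eq:trace}) is symmetric in $A$
and $B$.
\end{proof}

The main result of this section follows by comparing the two
properties.

\begin{thm}\label{thm:lower}
For $0\leq r<1$ the polynomial $P_r$ has degree $2$, and
\[
\nu(P_r)\geq\max\Big\{3,\ \frac1{49(1-r^2)}\Big\}.
\]
\end{thm}

\begin{proof}
Suppose that $P_r$ has a representation of size $N\geq2$, and take
$A,B$ from Lemma \ref{lem:residue}. We name them so that $0$ is an
eigenvalue of $B$.

If $N=2$, then the other eigenvalue of $B$ is a cube root of unity
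$\lambda$. Both eigenvalues of the contraction $A$ are unimodular, so
$A$ is unitary. Hence $\re(I-\bar\lambda A)^{-1}=I/2$, contrary to
Lemma \ref{lem:residue}(2). Thus $\nu(P_r)\geq3$. By Lemma
\ref{lem:pair}, the degree of $P_r$ cannot be less than $2$.

Now let $r>0$ and let $N$ be arbitrary. There are two cases.\\

\noindent\textbf{Case 1.} \textit{A non-real cube root of unity
$\lambda$ is an eigenvalue of $B$.} Since $A$ is a contraction, the
matrix $T=2\re(I-\bar\lambda A)^{-1}-I$ is positive semidefinite.
Lemma \ref{lem:residue}(2) gives a unit vector $e$ with
$\langle Te,e\rangle=1/3$. Every eigenvalue $\mu$ of $A$ is unimodular
or equal to $r$, and $|1-\bar\lambda r|\geq1$. Therefore
\[
\frac13\leq\tr T=\sum_\mu\frac{1-|\mu|^2}{|1-\bar\lambda\mu|^2}
\leq N(1-r^2).
\]

\noindent\textbf{Case 2.} \textit{Both non-real cube roots of unity
are eigenvalues of $A$.} Let $\lambda=e^{2\pi i/3}$ and let $e$ be a
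unit vector with $Ae=\lambda e$. In a suitable orthonormal basis
$B=B_0+B_1$, with $B_0$ diagonal and $B_1$ strictly upper triangular.
One diagonal entry of $B_0$ is $0$, and the others are $r$ or $1$. As
$B$ is a singular contraction, $\tr B^*B\leq N-1$. So $\eta=\|B_1\|$
satisfies
\[
\eta^2\leq\tr B_1^*B_1=\tr B^*B-\tr B_0^*B_0\leq(N-1)(1-r^2).
\]
It suffices to show that $\eta\geq1/7$, and we may assume $\eta<1$.
The normal matrix $R_0=(I-\bar\lambda B_0)^{-1}$ has norm at most $1$.
The Neumann series then gives
\[
\|(I-\bar\lambda B)^{-1}-R_0\|\leq\frac{\eta}{1-\eta}.
\]
The eigenvalues of $R_0-I$ have the form $\mu/(\lambda-\mu)$ with
$0\leq\mu\leq1$. They lie in the closed convex sector of arguments
between $-5\pi/6$ and $-2\pi/3$, and hence so does
$\langle(R_0-I)e,e\rangle$. The distance from $-1/3$ to this sector is
$1/6$. Lemma \ref{lem:residue}(2) now yields $\eta/(1-\eta)\geq1/6$,
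that is, $\eta\geq1/7$.
\end{proof}

\begin{eg}
Let $E_{ij}$ denote the matrix units of order $3$, and take
\[
A=E_{21}+E_{32}+E_{13},\qquad B=-E_{21}.
\]
Then $A+B=E_{32}+E_{13}$ and $AB=-E_{31}$, so the determinant in
(\ref{eq:rep}) equals $1-sp/2$. Hence $\nu(P_0)=3$. On the other hand,
$\nu(P_r)\geq6$ for $r=0.998$, although $\nu(P_r^2)=4$ for every $r$
by Lemma \ref{lem:pair}.
\end{eg}

\begin{cor}\label{cor:unbounded}
Let $n\geq2$ and $N\geq1$. There is a symmetric stable polynomial $P$
of degree $n$, with real coefficients and with no zeros in
$\overline{\D}{}^2$, such that $\nu(P)>N$.
\end{cor}

\begin{proof}
The polynomials with $\nu\leq N$ form a compact set, since they are a
continuous image of the pairs of contractions of order $N$. Choose $r$
so that $P_r$ lies outside this set. Then so does
$P_r(tz,tw)\big(1-(1-t)(z+w)\big)^{n-2}$ for all $t<1$ close enough to
$1$.
\end{proof}

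\section{Representation of a toral polynomial}

\noindent In this section $P$ is an irreducible, toral, symmetric and
stable polynomial of degree $n$. Let $\Omega$ be the compact Riemann
surface of the curve $P=0$. Then $z$ and $w$ are meromorphic functions
of degree $n$ on $\Omega$, and $\sigma$ induces a holomorphic
involution of $\Omega$. The reflection $\tau(z,w)=(1/\bar z,1/\bar w)$
fixes infinitely many points of the curve. It therefore preserves the
curve, and induces an antiholomorphic involution of $\Omega$ commuting
with $\sigma$. We put $\rho=\sigma\tau$, and write $\Omega_\tau$ and
$\Omega_\rho$ for the fixed sets of $\tau$ and $\rho$. These are finite
disjoint unions of smooth circles.

There is no point of $\Omega$ at which $|z|$ and $|w|$ are both less
than $1$. Applying $\tau$, there is none at which both exceed $1$.
Since $z$ and $w$ are open maps, it follows that
\[
\Omega_+:=\{|z|<1\}=\{|w|>1\},\qquad
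\{|z|=1\}=\{|w|=1\}=\Omega_\tau .
\]
For the last equality we use that $(z,w)$ is injective off a finite
set and that $\{|z|=1\}$ has no isolated points. As $\Omega_\tau$ is
smooth, $z$ and $w$ are unramified along it. We orient $\Omega_\tau$
as the boundary of $\Omega_+$. The differentials
\[
\theta_z=\frac{dz}{iz},\qquad\theta_w=\frac{dw}{iw}
\]
are then respectively positive and negative along $\Omega_\tau$.

We use a theorem of Witt \cite{Witt}. On a smooth projective real
curve, any locally constant choice of signs on the real locus minus a
finite set is, off a finite set, the sign of a real rational function.
(One approximates, in $C^1$, a smooth function with these signs and
simple zeros by a regular function with the same zeros.)

\begin{lem}\label{lem:divisor}
There are a non-zero meromorphic differential $\theta$ and a divisor
$D$ on $\Omega$ such that $\theta\geq0$ along $\Omega_\tau$ and
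\[
\sigma^*\theta=-\theta,\qquad\sigma D=D,\qquad(\theta)=D+\tau D.
\]
\end{lem}

\begin{proof}
The differential $\theta_0=\theta_z-\theta_w$ is positive along
$\Omega_\tau$, and it satisfies $\sigma^*\theta_0=-\theta_0$ and
$\overline{\tau^*\theta_0}=\theta_0$. Hence $i\theta_0$ is real along
$\Omega_\rho$. Orient the components of $\Omega_\rho\cap\Omega_+$ in
any way. There are finitely many of them, because
$\Omega_\rho\cap\Omega_\tau$ consists of fixed points of $\sigma$.

The quotient $\Omega/\sigma$ is a real curve with the conjugation
induced by $\tau$. Its real locus is the disjoint union of the images
of $\Omega_\tau$ and of $\Omega_\rho\cap\Omega_+$. The quotient map is
injective on $\Omega_+$, since $\sigma(\Omega_+)=\{|z|>1\}$. By Witt's
theorem there is a non-zero meromorphic function $f$ on $\Omega$, with
$f\circ\sigma=f=\overline{f\circ\tau}$, such that $\theta=f\theta_0$
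satisfies
\[
\theta\geq0\ \text{ along }\Omega_\tau,\qquad
i\theta\geq0\ \text{ along }\Omega_\rho\cap\Omega_+ .
\]
The divisor $(\theta)$ is invariant under $\sigma$ and $\tau$. By the
sign conditions it has even multiplicity at each point of
$\Omega_\tau\cup\Omega_\rho$. On this set let $D$ be one half of
$(\theta)$.

At a fixed point of $\sigma$ we have $z=w$, so such a point lies on
$\Omega_\tau$. Therefore the group $\{1,\sigma,\tau,\rho\}$ acts freely
off $\Omega_\tau\cup\Omega_\rho$. In each of the remaining orbits in
the support of $(\theta)$ choose a point $\xi$. Let $D$ agree with
$(\theta)$ at $\xi$ and $\sigma\xi$ and vanish at $\tau\xi$ and
$\rho\xi$. This divisor has the required properties.
\end{proof}

\begin{thm}\label{thm:toral}
If $P$ is an irreducible, toral, symmetric and stable polynomial of
degree $n$, then $\nu(P)=n$.
\end{thm}

\begin{proof}
Take $\theta$ and $D$ from Lemma \ref{lem:divisor}. For a meromorphic
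function $f$ put $f^*=\overline{f\circ\tau}$, and for a divisor
$\Delta$ let $\cL(\Delta)$ be the space of functions with
$(f)+\Delta\geq0$.\\

\noindent\textbf{Step 1.} If $f\in\cL(D)$, then $ff^*\theta$ is
holomorphic on $\Omega$, and it equals $|f|^2\theta$ along
$\Omega_\tau$. Its integral over $\Omega_\tau=\partial\Omega_+$
vanishes, so $f=0$. Also $2\deg D=\deg(\theta)$. By the Riemann--Roch
theorem the space $\mathcal H=\cL(D+(z)_\infty)$ therefore has
dimension $n$.

For $f,h\in\mathcal H$, the poles of $fh^*\theta$ are bounded by
$(z)_0+(z)_\infty$. Its trace under the map $z$ has at most simple
poles at $0$ and $\infty$ and no others. So this trace equals
$\langle f,h\rangle\,dz/(iz)$, where
\[
\langle f,h\rangle=\frac1{2\pi}\int_{\Omega_\tau}f\bar h\,\theta .
\]
This is an inner product on $\mathcal H$. Let $f_1,\dots,f_n$ be an
orthonormal basis. On a generic fibre $\{\xi_1,\dots,\xi_n\}$ of $z$
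we have
\[
\sum_lf_i(\xi_l)f_j^*(\xi_l)\,\frac{\theta}{\theta_z}(\xi_l)=\delta_{ij}.
\]
A one-sided inverse of a square matrix is two-sided. Hence
\begin{equation}\label{eq:dual}
\sum_if_i(\xi_l)f_i^*(\xi_m)=\delta_{lm}\,\frac{\theta_z}{\theta}(\xi_l).
\end{equation}

\noindent\textbf{Step 2.} For a generic $\eta\in\Omega$ define
\[
k_\eta(\xi)=\frac{\sum_if_i(\xi)f_i^*(\eta)}{1-z(\xi)/z(\eta)}.
\]
By (\ref{eq:dual}), $k_\eta\in\cL(D+\eta)$ and $k_\eta\theta$ has
residue $i$ at $\eta$. Since $\sigma D=D$ and $\sigma^*\theta=-\theta$,
the function $k_{\sigma\eta}\circ\sigma$ also belongs to
$\cL(D+\eta)$, and its product with $\theta$ has residue $-i$ at
$\eta$. Thus $k_\eta+k_{\sigma\eta}\circ\sigma\in\cL(D)=\{0\}$. Replace
$\eta$ by $\tau\eta$ in this identity and write $f=(f_1,\dots,f_n)$.
We obtain
\begin{multline}\label{eq:kernel}
\big(1-z(\xi)\overline{z(\eta)}\big)
\langle f(\sigma\xi),f(\sigma\eta)\rangle_{\C^n}\\
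+\big(1-w(\xi)\overline{w(\eta)}\big)
\langle f(\xi),f(\eta)\rangle_{\C^n}=0.
\end{multline}
By continuity this holds for all $\xi,\eta$ outside the finite set of
poles of $z$, $w$, $f$ and $f\circ\sigma$.\\

\noindent\textbf{Step 3.} For such $\xi$ put
$v(\xi)=f(\sigma\xi)\oplus f(\xi)$ and
$Z(\xi)=z(\xi)I_n\oplus w(\xi)I_n$. By (\ref{eq:kernel}), the rule
\[
K\,Z(\xi)v(\xi)=v(\xi)
\]
defines an isometry on the span of the vectors $Z(\xi)v(\xi)$. Extend
it by zero on the orthogonal complement. If $\Sigma$ interchanges the
two copies of $\C^n$, then $\Sigma v(\xi)=v(\sigma\xi)$ and
$\Sigma Z(\xi)v(\xi)=Z(\sigma\xi)v(\sigma\xi)$. So $K$ is a contraction
commuting with $\Sigma$. The polynomial $\det(I-KZ)$ vanishes on the
curve $P=0$, has degree at most $n$ in each variable and equals $1$ at
the origin. Hence it is $P$, and Lemma \ref{lem:pencil} finishes the
proof.
\end{proof}

\section{A contractive model at the boundary zeros}

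\noindent In this section $P$ is irreducible, atoral, symmetric and
stable, and $S$ is its zero set in $\overline{\D}{}^2$. If
$P(\zeta,w)=0$ with $\zeta\in\T$ and $w\in\D$, then
$P(\zeta,\cdot)\equiv0$ by Hurwitz's theorem, and $P$ would be toral.
Thus $S$ is a finite subset of $\T^2$.

Again $\Omega$ denotes the compact Riemann surface of $P=0$. The
involution $\sigma$ of $\Omega$ is not the identity, because $P$ is
not a multiple of $z-w$. By a \textit{branch} we mean a point
$\gamma\in\Omega$ lying over $S$, and we write $\gamma'=\sigma\gamma$
and $\zeta_\gamma=z(\gamma)$. Near $\gamma$ we have
\[
z=\zeta_\gamma e^{iu},\qquad w=\zeta_{\gamma'}e^{iu'},
\]
with holomorphic functions $u,u'$ vanishing at $\gamma$. The following
description is taken from \cite{BKPS}. We include its short proof.

\begin{lem}\label{lem:branch}
Let $k=k_\gamma$ be the order of $u$ at $\gamma$. There is a polynomial
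$q_\gamma$ of even degree $2L=2L_\gamma\geq2$ such that
\begin{enumerate}
\item $q_\gamma(0)=0$ and $q_\gamma'(0)>0$;
\item the leading coefficient of $q_\gamma$ has positive imaginary
part, and the other coefficients are real;
\item $u'+q_\gamma(u)$ vanishes at $\gamma$ to order greater than $2Lk$.
\end{enumerate}
Moreover, $k_{\gamma'}=k_\gamma$ and $L_{\gamma'}=L_\gamma$.
\end{lem}

\begin{proof}
Choose a local parameter with $u=t^k$ and write $-u'=f(t)$. By
stability, $\im f(t)\geq0$ for all small $t$ with $\im t^k\geq0$. As
$P$ is atoral, $f$ is not a real power series in $t^k$. Let $ct^j$ be
its first term that is not a real multiple of a power of $t^k$. The
rays on which $t^k$ is real give
\[
\im\big(ce^{\pi ijl/k}\big)\geq0,\qquad l=0,\dots,2k-1.
\]
If $2k$ does not divide $j$, these numbers have sum zero and so all
vanish. Then $c$ is real and $k$ divides $j$, a contradiction. Hence
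$j=2Lk$ and $\im c>0$. Let $q_\gamma(u)$ be the sum of the terms of $f$
up to $ct^j$. Its lowest term $bu^m$ has non-negative imaginary part on
the upper half-plane. This forces $m=1$ and $b>0$.

In particular $u'$ also has order $k$, so $k_{\gamma'}=k_\gamma$.
Condition (3) for $\gamma$ and $\gamma'$ shows that
\[
q_{\gamma'}(-q_\gamma(u))\equiv-u\pmod{u^{2\min(L_\gamma,L_{\gamma'})+1}}.
\]
If $L_\gamma<L_{\gamma'}$, the coefficient of $u^{2L_\gamma}$ on the
left is not real, which is impossible. By symmetry the two numbers are
equal.
\end{proof}

It follows that the multiplicity of $P$ at a point $a\in S$ is the sum
$\mu_a$ of the numbers $k_\gamma$ over the branches above $a$. We next
need two interpolation lemmas in one variable.

\begin{lem}\label{lem:peak}
Let $h$ be a polynomial of degree $2L$ having properties $(1)$ and
$(2)$ of Lemma \textup{\ref{lem:branch}}. For every sufficiently large
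integer $\Lambda$ there are a polynomial $\varphi$ and a number $c>0$
such that
\[
\varphi(e^{iu})=e^{i\Lambda h(u)}+O(u^{2L+1}),\qquad
|\varphi(z)|\leq1-c|z-1|^{2L}\quad(z\in\T).
\]
\end{lem}

\begin{proof}
Let $b>0$ be the imaginary part of the leading coefficient of $h$.
Choose a smooth function $H$ on $\mathbb R$ with
$H(u+2\pi)=H(u)+2\pi$ such that $\re H'>0$ everywhere, $\re H=\re h$
near $0$, and $\im H(u)=b|e^{iu}-1|^{2L}$. Then $H=h+O(u^{2L+1})$. The
smooth function $f_\Lambda(e^{iu})=e^{i\Lambda H(u)}$ satisfies
\[
|f_\Lambda(z)|\leq\exp\big(-b|z-1|^{2L}\big)\leq1-2c|z-1|^{2L}
\]
on $\T$, with $c>0$ independent of $\Lambda\geq1$.

For $j\geq1$, the function $1/(\Lambda H'+j)$ and each of its
derivatives are $O((\Lambda+j)^{-1})$. Since $|f_\Lambda|\leq1$,
repeated integration by parts shows that the Fourier coefficient of
$f_\Lambda$ of index $-j$ is $O((\Lambda+j)^{-m})$ for every $m$.
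Hence the distance in $C^{2L+1}(\T)$ from $f_\Lambda$ to the
polynomials in $z$ tends to $0$ as $\Lambda\to\infty$. By adding a
small polynomial of degree at most $2L$, we may also make the
approximating polynomial $\varphi$ agree with $f_\Lambda$ to order $2L$
at $1$. For large $\Lambda$, Taylor's formula then gives
$|\varphi-f_\Lambda|\leq c|z-1|^{2L}$ on $\T$.
\end{proof}

\begin{lem}\label{lem:jet}
Let $G$ be a matrix function holomorphic near $\zeta\in\T$, let
$\kappa\geq1$ be an integer and let $\delta>0$. There is a polynomial
$\widetilde G$ with $\widetilde G-G=O((z-\zeta)^\kappa)$ and
$\|\widetilde G\|_1\leq\|G(\zeta)\|+\delta$.
\end{lem}

\begin{proof}
Let $T_j$ be the Taylor polynomial of degree $\kappa$ at $t=1$ of the
function $G(\zeta t^{1/j})$. As $j\to\infty$, $T_j$ tends to the
constant $G(\zeta)$. Take $\widetilde G(z)=T_j((z/\zeta)^j)$ for a
large $j$.
\end{proof}

Apply Lemma \ref{lem:peak} to the polynomials
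$h_\gamma(u)=u+q_\gamma(u)$, with the same $\Lambda$ for all branches.
After a rotation we get polynomials $\varphi_\gamma$ and a number
$0<c\leq1$ such that
\begin{gather}
\varphi_\gamma(\zeta_\gamma e^{iu})
=e^{i\Lambda h_\gamma(u)}+O(u^{2L_\gamma+1}),\notag\\
|\varphi_\gamma(z)|\leq1-c^2|z-\zeta_\gamma|^{2L_\gamma}
\qquad(z\in\T).\label{eq:slack}
\end{gather}
By Lemma \ref{lem:branch}, the function
\[
h_\gamma(u)+h_{\gamma'}(u')
=\big(u'+q_\gamma(u)\big)+\big(u+q_{\gamma'}(u')\big)
\]
vanishes at $\gamma$ to order greater than $2L_\gamma k_\gamma$.
Therefore, near $\gamma$ on $\Omega$,
\begin{equation}\label{eq:alpha}
1-\varphi_\gamma(z)^2\varphi_{\gamma'}(w)^2
=(z-\zeta_\gamma)^{2L_\gamma}\alpha_\gamma,
\end{equation}
where $\alpha_\gamma$ is holomorphic and vanishes at $\gamma$.

On the space $\bigoplus_\gamma\C^{k_\gamma}$ we define diagonal
matrices by their blocks:
\begin{align*}
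\Phi(z)&=\bigoplus_\gamma\varphi_\gamma(z)I,&
X(z)&=\bigoplus_\gamma(z-\zeta_\gamma)^{L_\gamma}I,\\
\Psi(w)&=\bigoplus_\gamma\varphi_{\gamma'}(w)I,&
Y(w)&=\bigoplus_\gamma(w-\zeta_{\gamma'})^{L_\gamma}I.
\end{align*}
We also allow any finite number of \textit{trivial blocks} to be
adjoined. On these $\Phi=\Psi=0$ and $X=Y=1$.

\begin{lem}\label{lem:robust}
There is an $\varepsilon>0$, independent of the number of trivial
blocks, such that
\[
\Phi^2\Psi^2+XG_1X+YG_2Y\in\cC
\]
for all matrix polynomials $G_1,G_2$ in $z,w$ with
$\|G_1\|_1,\|G_2\|_1\leq\varepsilon$.
\end{lem}

\begin{proof}
By (\ref{eq:slack}) and Lemma \ref{lem:class}, the block rows and block
columns with entries $(\Phi^j,cX)$ or $(\Psi^j,cY)$, $j=1,2$, belong to
$\cC$. If $\|H\|_1\leq c^2$, so does $I\oplus c^{-2}H$. Multiplying a
row, this matrix and a column, and then multiplying by $\Psi^2$ or
$\Phi^2$ where needed, we see that
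\begin{equation}\label{eq:three}
(\Phi^2+XHX)\Psi^2,\qquad\Phi^2(\Psi^2+YHY),\qquad\Phi^2\Psi^2+XHY
\end{equation}
belong to $\cC$. Since $\varphi_\gamma(\zeta_\gamma)=1$, there are
diagonal polynomial matrices $V_1,\dots,V_4$ with
$V_1\Psi^2+V_2Y=I=\Phi^2V_3+XV_4$. Diagonal matrices commute, so
\begin{align*}
XG_1X&=X(G_1V_1)X\Psi^2+X(G_1XV_2)Y,\\
YG_2Y&=\Phi^2Y(V_3G_2)Y+X(V_4YG_2)Y.
\end{align*}
For small $\varepsilon$, the matrix in the statement is thus the
average of four matrices of the form (\ref{eq:three}). On the trivial
blocks we take $V_1=V_3=0$ and $V_2=V_4=1$. Then the norms of $X$, $Y$
and the $V_j$ are bounded independently of the number of these blocks.
\end{proof}

Let $J$ be the self-adjoint unitary on $\bigoplus_\gamma\C^{k_\gamma}$
that interchanges the blocks of $\gamma$ and $\gamma'$ when
$\gamma\neq\gamma'$, and acts as $\operatorname{diag}(1,-1,1,\dots)$ on
the block of $\gamma$ when $\gamma=\gamma'$. Then $\Phi^\sharp=\Psi$
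and $X^\sharp=Y$. We can now construct the model.

\begin{prop}\label{prop:model}
Suppose that $S\neq\emptyset$, and let $\kappa\geq1$ be an integer.
There is a block diagonal polynomial $G(z)$ with
$\|G\|_1\leq\varepsilon$ such that the equivariant matrix
\[
M=I-\Phi^2\Psi^2-\tfrac12XGX-\tfrac12YG^\sharp Y
\]
has the following properties.
\begin{enumerate}
\item $M$ is invertible on $\overline{\D}{}^2\setminus S$. For
$a\in S$, the polynomial $t\mapsto\det M(ta)$ vanishes at $t=1$ to
order at most $\mu_a$.
\item There is a column $v$ of meromorphic functions on $\Omega$ such
that $v\circ\sigma=Jv$ and $Mv$ vanishes to order at least $\kappa$ at
every branch.
\item There is a constant row $e$ such that the function $ev$ takes
the value $1$ at every branch.
\end{enumerate}
\end{prop}

\begin{proof}
Choose local parameters $t_\gamma$ at the branches so that
$t_{\gamma'}\circ\sigma=t_\gamma$ if $\gamma\neq\gamma'$, and
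$t_\gamma\circ\sigma=-t_\gamma$ if $\gamma=\gamma'$. Near $\gamma$ let
$v^0$ be the column with entries
$1,t_\gamma,\dots,t_\gamma^{k_\gamma-1}$ in the block of $\gamma$ and
zeros elsewhere. Then $v^0\circ\sigma=Jv^0$ near the branches.

These $k_\gamma$ powers form a basis of $\C\{t_\gamma\}$ over
$\C\{z-\zeta_\gamma\}$. So there is a matrix $G_\gamma(z)$, holomorphic
near $\zeta_\gamma$, with $\alpha_\gamma v^0=G_\gamma(z)v^0$ in the
block of $\gamma$. As $\alpha_\gamma$ vanishes at $\gamma$, the matrix
$G_\gamma(\zeta_\gamma)$ is strictly upper triangular. Multiplying all
the parameters by the same large constant makes its norm as small as
we wish. By Lemma \ref{lem:jet} there is a block diagonal polynomial
$G$ with $\|G\|_1\leq\varepsilon$ whose blocks agree with the
$G_\gamma$ modulo $(z-\zeta_\gamma)^\kappa$.

Put $M_1=I-\Phi^2\Psi^2-XGX$. By (\ref{eq:alpha}), $M_1v^0$ vanishes to
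order at least $\kappa$ at every branch. The same holds for
$M_1^\sharp v^0=J\,(M_1v^0)\circ\sigma$, and hence for $Mv^0$, because
$M=(M_1+M_1^\sharp)/2$. Finitely many jets of a meromorphic function
on $\Omega$ can be prescribed freely. So we can choose a meromorphic
column $v$ such that $v-v^0$ vanishes to order at least $\kappa$ at the
branches. Replacing $v$ by $(v+J\,v\circ\sigma)/2$ keeps this property
and gives (2). For (3), let $e$ add up the first coordinates of all
the blocks.

By Lemma \ref{lem:robust}, the block diagonal matrix $I-M$ is the
average of $\Phi^2\Psi^2$ and a member of $\cC$. On
$\overline{\D}{}^2$ its block of index $\gamma$ therefore has norm at
most
\[
\tfrac12\big(1+|\varphi_\gamma(z)\varphi_{\gamma'}(w)|^2\big).
\]
This is less than $1$ except at $a=(\zeta_\gamma,\zeta_{\gamma'})$. By
the Schwarz lemma it is at most $1-c'(1-t)$ at $ta$, $0\leq t<1$, for
some $c'>0$. So the corresponding block of $M(ta)$ has determinant of
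modulus at least $(c'(1-t))^{k_\gamma}$. The blocks of the branches
that do not lie over $a$ are invertible at $a$. This proves (1).
\end{proof}

\section{Representation of an arbitrary stable polynomial}

\noindent Let $\cA^d$ be the Banach algebra of holomorphic functions on
$\D^2$ whose derivatives of order at most $d$ extend continuously to
$\overline{\D}{}^2$. The dilates $f(tz,tw)$, $0\leq t\leq1$, form a
continuous path in $\cA^d$, so the polynomials are dense. An
approximating polynomial can also be given the same derivatives as
$f$, up to order $d$, at finitely many prescribed points of
$\overline{\D}{}^2$. Indeed, it suffices to add a small interpolating
polynomial of fixed degree. By the Cauchy--Schwarz inequality and
Parseval's identity, the norm of $\cA^2$ dominates a constant multiple
of $\|\cdot\|_1$.

\begin{lem}\label{lem:elementary}
Let $d\geq2$, let $\delta>0$, and let $S'\subseteq\T^2$ be a finite set
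invariant under $\sigma$. Let $R$ be an equivariant invertible matrix
over $\cA^d$ with $R(0,0)=I$. Then there are a diagonal matrix $\Delta$
over $\cA^d$ with $\|I-\Delta\|_1<\delta$ and a diagonal matrix of
signs $J_1$ for which the following holds. The matrix $R\oplus\Delta$
is a limit in $\cA^d$ of polynomial matrices that have determinant
$1$, are equivariant with respect to $J\oplus J_1$, and agree with
$R\oplus\Delta$ to order $d$ on $S'$.
\end{lem}

\begin{proof}
We work in an orthonormal basis in which $J$ is diagonal. A matrix is
then equivariant exactly when its $(i,j)$ entry is symmetric for
$J_{ii}=J_{jj}$ and antisymmetric otherwise. By an elementary matrix
we mean one that differs from $I$ in at most one off-diagonal entry.

Subdividing the path of dilates, we write $R$ as a product of
equivariant matrices close to $I$. Each of these is a product of a
lower unitriangular, a diagonal and an upper unitriangular matrix over
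$\cA^d$. These three factors are unique, and hence equivariant. Moving
the diagonal factors to the left, we obtain
$R=\operatorname{diag}(a_1,\dots,a_m)E$. Here the $a_i$ are symmetric
invertible elements of $\cA^d$, and $E$ is a product of equivariant
elementary matrices.

Each $a_i$ has a symmetric logarithm in $\cA^d$. For a large integer
$l$ put
\[
\Delta=\bigoplus_{i=1}^ma_i^{-1/l}I_l,\qquad
J_1=\bigoplus_{i=1}^mJ_{ii}I_l .
\]
Then $\|I-\Delta\|_1\leq\sum_i\|1-a_i^{-1/l}\|_1<\delta$. The diagonal
matrix $a_i\oplus a_i^{-1/l}I_l$ has determinant $1$, and its
coordinates all carry the same sign. It is a product of matrices of
the form $\operatorname{diag}(b,b^{-1})$ acting on two coordinates,
with $b$ symmetric. By Whitehead's lemma \cite{Mil}, each of these is a
product of elementary matrices with symmetric entries. Thus
$R\oplus\Delta$ is a product of equivariant elementary matrices.

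Approximate the off-diagonal entry of each factor by a polynomial that
agrees with it to order $d$ on $S'$, and keep the symmetric or the
antisymmetric part as appropriate. The products of the resulting
elementary matrices are the required approximants.
\end{proof}

We shall also use the theorem of Masuda, Moser-Jauslin and Petrie
\cite{MMP} that an equivariant algebraic vector bundle over a linear
representation of a reductive abelian group is equivariantly trivial.
For the group of order two it gives the following statement. Let $\cN$
be a finitely generated projective $\C[z,w]$-module with an additive
involution $T$ such that $T(f\lambda)=(f\circ\sigma)T\lambda$. Then
$\cN$ has a basis whose members satisfy $T\lambda=\pm\lambda$.

\begin{thm}\label{thm:exist}
Let $g$ be a polynomial with $g(0,0)=1$. Then $g$ has no zeros in $\G$
if and only if
\[
g(s,p)=\det\Big(I-\frac s2(A+B)+pAB\Big)
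\]
for two contractive matrices $A,B$ of the same order. It has no zeros
in $\Gamma$ if and only if $A$ and $B$ can be chosen to be strict
contractions.
\end{thm}

\begin{proof}
Both conditions are sufficient by (\ref{eq:xy}). If $g$ has no zeros
in $\Gamma$, then $g(ts,t^2p)$ has none in $\G$ for some $t>1$.
Dividing the matrices that represent it by $t$ gives a strict
representation of $g$. So it remains to represent an arbitrary
symmetric stable polynomial $P$.

Factor $P$ into irreducible polynomials equal to $1$ at the origin.
These factors are stable, and $\sigma$ permutes them. The non-symmetric
factors occur in pairs and are covered by Lemma \ref{lem:pair}. The
symmetric toral ones are covered by Theorem \ref{thm:toral}. We may
therefore assume that $P$ is irreducible and atoral, and use the
notation of section 5.

Let $S_0$ be the set of the numbers $\zeta_\gamma$, let $L$ be the
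largest $L_\gamma$, and put
\[
S'=S_0\times S_0,\qquad\beta(z)=\prod_{\zeta\in S_0}(z-\zeta)^L,\qquad
d=4\deg\beta+2 .
\]
The first two steps produce a matrix $M$ as in Proposition
\ref{prop:model} and a factorization
\begin{equation}\label{eq:MRQ}
M=RQ.
\end{equation}
Here $Q$ is an equivariant polynomial matrix whose determinant is a
non-zero constant multiple of $P$, and $R$ is an equivariant invertible
matrix over $\cA^d$ with $R(0,0)=I$. If $S$ is empty, we take one
trivial block with $J=1$, $G=0$, $M=1$, $Q=P$, $R=1/P$ and $\beta=1$,
and go directly to Step 3.

Suppose that $S\neq\emptyset$. We first fix two integers. By the
{\L}ojasiewicz inequality, $|P|$ is bounded below on
$\overline{\D}{}^2$ by a constant times a power of the distance to $S$.
So there is an integer $\ell>\max_a\mu_a$ such that, for every
$a=(\zeta,\zeta')\in S$, all derivatives of order at most $d$ of
$(z-\zeta)^\ell/P$ tend to $0$ as $(z,w)\to a$ in $\overline{\D}{}^2$.
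Next, a meromorphic function on $\Omega$ that vanishes to sufficiently
high order at all the branches over $a$ lies in the conductor of the
local ring of the curve at $a$. Hence there is an integer $\kappa$ such
that every meromorphic function vanishing to order at least $\kappa$
at these branches is the restriction of $(z-\zeta)^\ell f$, for a
rational function $f$ on $\C^2$ that is regular at $a$. We choose one
$\kappa$ for all $a\in S$, and take $G,M,v,e$ from Proposition
\ref{prop:model}. Let $m$ be the order of $M$.\\

\noindent\textbf{Step 1.} \textit{Construction of $Q$.} Let $\cN$ be
the module of polynomial rows $\lambda\in\C[z,w]^m$ such that
$\lambda v=0$ on $\Omega$. The quotient $\C[z,w]^m/\cN$ is isomorphic
to a non-zero submodule of the function field of $\Omega$. It is
therefore supported on the curve $P=0$ and has depth one at each point
of the curve. By the Auslander--Buchsbaum formula, $\cN$ is projective.
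It has rank $m$, since it contains $P\,\C[z,w]^m$.

As $v\circ\sigma=Jv$, the involution $T\lambda=(\lambda\circ\sigma)J$
preserves $\cN$. By \cite{MMP} we can choose a basis of $\cN$ with
$T\lambda=\pm\lambda$. Let $Q$ be the matrix having these rows. Then
\[
Q(w,z)=J'Q(z,w)J
\]
for a diagonal matrix of signs $J'$. The cokernel of $Q$ vanishes off
the curve, and its localization at the prime ideal $(P)$ is the
function field of $\Omega$, which has length one. Hence $\det Q$ is a
non-zero constant multiple of $P$.

Put $R=MQ^{-1}$. Then $R(w,z)=JR(z,w)J'$, and $R(0,0)$ is invertible.
Replacing $Q$ by $R(0,0)Q$, we arrange that $R(0,0)=I$ and that $Q$ and
$R$ are equivariant with respect to $J$. The rows of $Q$ still form a
basis of $\cN$.\\

\noindent\textbf{Step 2.} \textit{$R$ is invertible over $\cA^d$.} By
Proposition \ref{prop:model}(1), $R$ is holomorphic and invertible near
each point of $\overline{\D}{}^2\setminus S$. Let
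$a=(\zeta,\zeta')\in S$. The column $Mv/(ev)$ vanishes to order at
least $\kappa$ at the branches over $a$. So it equals
$(z-\zeta)^\ell f$ on $\Omega$, for a rational column $f$ that is
regular at $a$. In other words,
\[
\big(M-(z-\zeta)^\ell fe\big)v=0\quad\text{on }\Omega .
\]
The rows of this matrix lie in the localization of $\cN$ at $a$. Hence
\begin{equation}\label{eq:local}
M-(z-\zeta)^\ell fe=R_aQ
\end{equation}
for a rational matrix $R_a$ that is regular at $a$. Thus
\[
R=R_a+(z-\zeta)^\ell fe\,Q^{-1}.
\]
Since $PQ^{-1}$ is a polynomial matrix, the choice of $\ell$ shows that
the derivatives of $R$ of order at most $d$ extend continuously to $a$,
and that $R(a)=R_a(a)$.

Now take determinants in (\ref{eq:local}) and restrict to the line
$t\mapsto ta$. By Proposition \ref{prop:model}(1) and the inequality
$\ell>\mu_a$, the left side vanishes at $t=1$ to order at most $\mu_a$.
The factor $\det Q$ on the right vanishes there to order at least
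$\mu_a$. Therefore $\det R_a(a)\neq0$. This establishes
(\ref{eq:MRQ}).\\

\noindent\textbf{Step 3.} \textit{Correction of the determinant.} Apply
Lemma \ref{lem:elementary} to $R$ with $\delta=\varepsilon/4$. We regard
the coordinates of $\Delta$ as trivial blocks and extend
$\Phi,\Psi,X,Y$ accordingly. From now on the order of all matrices is
fixed. Let $R'$ be one of the polynomial approximants of
$R\oplus\Delta$, and set
\[
M'=R'(Q\oplus I).
\]
This is an equivariant polynomial matrix, and $\det M'$ is a non-zero
constant multiple of $P$. By Lemma \ref{lem:close}, it suffices to show
that $I-M'\in\cC$ when the approximation is good enough.

Let $\Delta'$ be a polynomial approximant of $\Delta$ in $\cA^d$ that
agrees with it to order $d$ on $S'$ and satisfies
$\|I-\Delta'\|_1<\varepsilon/4$. Since
$(R\oplus\Delta)(Q\oplus I)=M\oplus\Delta$, the polynomial matrix
\[
E=(M\oplus\Delta')-M'
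\]
can be made as small as we wish in $\cA^d$. Its derivatives of order at
most $d$ vanish on $S'$. Dividing first by $\beta(z)^2$ and then by
$\beta(w)^2$, we write
\[
E=\beta(z)^2E_1+\beta(w)^2E_2+E_3,
\]
where $E_3$ has degree less than $2\deg\beta$ in each variable. The
derivatives $\partial_z^i\partial_w^jE_3$ with $i,j<2L$ vanish on
$S_0\times S_0$, so $E_3=0$. The quotients are obtained by iterating
the operator
\[
f\longmapsto\frac{f(z,w)-f(\zeta,w)}{z-\zeta}
=\int_0^1\partial_zf\big(\zeta+t(z-\zeta),w\big)\,dt
\]
and its analogue in $w$. These operators are bounded from $\cA^j$ to
$\cA^{j-1}$. As $d=4\deg\beta+2$, the matrices $E_1$ and $E_2$ are as
small as we wish in $\cA^2$, and hence in the norm $\|\cdot\|_1$.

The diagonal matrices $X_1=\beta(z)X^{-1}$ and $Y_1=\beta(w)Y^{-1}$ are
polynomial. By the definition of $M$,
\[
I-M'=\Phi^2\Psi^2+XG_1X+YG_2Y,
\]
where
\begin{align*}
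G_1&=\big(\tfrac12G\oplus(I-\Delta')\big)+X_1E_1X_1,\\
G_2&=\big(\tfrac12G^\sharp\oplus0\big)+Y_1E_2Y_1 .
\end{align*}
The first terms have norm at most $3\varepsilon/4$. So
$\|G_1\|_1,\|G_2\|_1\leq\varepsilon$ once $E$ is small enough. Lemma
\ref{lem:robust} gives $I-M'\in\cC$, as required.
\end{proof}

The factorization used at the beginning of this proof also identifies
a class on which Kummert's theorem holds in full.

\begin{cor}
Let $P$ be a symmetric stable polynomial of degree $n$. If every
symmetric irreducible factor of $P$ is toral or has degree one, then
$\nu(P)=n$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:pair} and Theorem \ref{thm:toral}, each symmetric
factor and each pair of non-symmetric factors has a representation
whose size equals its degree. Take the direct sum.
\end{proof}

Thus $\nu$ is finite on the symmetric stable polynomials of each degree
$n$, and it is bounded on them only when $n\leq1$. The proof of Theorem
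\ref{thm:exist} does not keep track of the size of the representation.
In particular, we have not determined whether the order of growth
$(1-r)^{-1}$ in Theorem \ref{thm:lower} is sharp.

\end{document}
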